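\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spn}{span}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[On Mazur's rotation problem for Fra\"iss\'e spaces]{On Mazur's rotation problem for Fra\"iss\'e and $\omega$-categorical Banach spaces}
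\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazur's rotation problem asks whether a separable Banach space whose linear isometries act transitively on the unit sphere must be a Hilbert space. We prove that the answer is positive for real Fra\"iss\'e spaces. In particular, $\ell_2$ is the only separable infinite-dimensional real Fra\"iss\'e space which is ultrahomogeneous. For the larger class of $\omega$-categorical spaces we solve the isomorphic part of the problem: a transitive space in this class is isomorphic to a Hilbert space, and its norm is uniformly twice differentiable. We also show that a Fra\"iss\'e renorming of a Hilbert space is Euclidean as soon as it is twice Fr\'echet differentiable at one point.
\end{abstract}


\maketitle

\thispagestyle{plain}

\section{Introduction and Preliminaries}

Let $X$ be a Banach space, which in this paper is always real and non-zero. We write $S_X$ for its unit sphere and $\Iso(X)$ for the group of its surjective linear isometries. The remaining notation is collected in subsection \ref{subsec:notation}.

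The space $X$ is \emph{transitive} if $\Iso(X)$ has a single orbit on $S_X$, and \emph{almost transitive} if the orbits are dense in $S_X$. Mazur's rotation problem, recorded in Banach's book \cite{Banach}, asks whether every separable transitive space is a Hilbert space. It is usually split into an isomorphic part (is such a space isomorphic to a Hilbert space?) and an isometric part (is a transitive renorming of a Hilbert space Euclidean?), and both are open. The hypotheses cannot be relaxed, since for $1\leq p<\infty$ the space $L_p[0,1]$ is almost transitive and has transitive ultrapowers. Few consequences of these hypotheses are known, the main ones being smoothness and strict convexity. The surveys \cite{BR,CFR} contain these facts and the history of the question.

A space is \emph{ultrahomogeneous} if every linear isometry between two of its finite-dimensional subspaces extends to a surjective isometry. The multidimensional Mazur problem, open as well, asks whether a separable ultrahomogeneous space is a Hilbert space (see \cite{CFR,FL}). In this connection, Ferenczi, Lopez-Abad, Mbombo and Todorcevic introduced the class below. By a \emph{$\delta$-isometry} we mean a linear map $\gamma$ such that $(1+\delta)^{-1}\|x\|\leq \|\gamma x\|\leq (1+\delta)\|x\|$ on its domain.

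\begin{definition}[\textrm{\cite{FLMT}}]
Given $k\in\N$, we call $X$ \emph{$k$-Fra\"iss\'e} if for every $\eps>0$ there is $\delta>0$ with the following property: for every subspace $E\subset X$ with $\dim E\leq k$ and every $\delta$-isometry $\gamma\colon E\longrightarrow X$, some $T\in\Iso(X)$ satisfies $\|T|_E-\gamma\|<\eps$. The space is \emph{Fra\"iss\'e} if it is $k$-Fra\"iss\'e for all $k$.
\end{definition}

The known separable infinite-dimensional examples are the Gurarij space and the spaces $L_p[0,1]$ with $p\neq 4,6,8,\ldots$, and whether there are others is the main open problem about this class \cite[Problem 2.9]{FLMT}; see \cite{FL,FRi} for work on it. Among these examples only $L_2[0,1]$ is transitive. Thus Mazur's problem and the classification problem have a common special case: \emph{is every separable transitive Fra\"iss\'e space a Hilbert space?} As far as we know this was undecided, even for ultrahomogeneous spaces and even up to isomorphism. The purpose of this paper is to answer it in the affirmative.

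Half of the argument needs only a compactness property of the action.

\begin{definition}
We call $X$ \emph{$k$-oligomorphic} if $(S_X)^k$ is totally bounded for the pseudometric
$$
d\bigl((x_i),(y_i)\bigr)=\inf_{T\in\Iso(X)}\ \max_{i\leq k}\|Tx_i-y_i\|.
$$
A separable space is \emph{$\omega$-categorical} if it is $k$-oligomorphic for all $k$.
\end{definition}

Separable Fra\"iss\'e spaces are $\omega$-categorical, and so are all the spaces $L_p[0,1]$ with $1\leq p<\infty$. More information on this notion, which comes from model theory, can be found in \cite{CRD,FRi}.

Our starting point is an idea of Dantas, Kadets, Kim, Lee and Mart\'{\i}n \cite[Theorem 3.1]{DKKLM}, who used it to study the pointwise Bishop--Phelps--Bollob\'as property. A norm-one operator which is close to the identity and attains its norm at a prescribed point carries the shape of one unit sphere to the other at that point; if such operators exist at all points with uniform control, then a global estimate of a modulus follows. This was applied in \cite{CDKKLM} to spaces in which nearby unit vectors are related by isometries close to the identity \emph{in operator norm}, and it gave uniform convexity of power type; see also \cite{Cab}. Such isometries are not available under our hypotheses. We use the idea with two substitutes: isometries which are close to the identity on one given vector, and identity maps between $X$ and its optimal Euclidean renormings which attain their norms at a given point.

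The paper is organized as follows. In section \ref{sec:categorical} we show that a separable transitive $2$-oligomorphic space is isomorphic to a Hilbert space and has a uniformly twice differentiable norm (Theorem \ref{thm:isomorphic}). This settles the isomorphic part of Mazur's problem for $\omega$-categorical spaces. Section \ref{sec:renormings} deals with an arbitrary non-Euclidean almost transitive renorming of a Hilbert space. We find in it almost Euclidean planes on which the duality mapping is almost additive, while the second derivative of the norm, if it exists uniformly, is far from constant (Theorem \ref{thm:planes}). In section \ref{sec:fraisse} a Gaussian perturbation shows that these two features cannot coexist in a Fra\"iss\'e space. This gives the main result, Theorem \ref{thm:main}, in which only subspaces of dimension at most two play a role. We do not solve Mazur's problem, or its multidimensional version, without the additional hypotheses stated, and we do not classify Fra\"iss\'e spaces. The last section lists some questions that remain.

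\subsection{Notation and terminology}\label{subsec:notation}
We put $q(x)=\frac12\|x\|^2$ and
$$
D(x,h)=q(x+h)+q(x-h)-2q(x)\qquad (x,h\in X).
$$
The function $D(x,\cdot)$ is convex and even and vanishes at $0$, and $D(rTx,rTh)=r^2D(x,h)$ for $r\in\R$ and $T\in\Iso(X)$. If $X$ is smooth, the \emph{duality mapping} $J\colon X\longrightarrow X^*$ is the G\^ateaux derivative of $q$. It is homogeneous and norm-to-weak$^*$ continuous, $\|Jx\|=\|x\|$, and $\langle JTx,Th\rangle=\langle Jx,h\rangle$ for $T\in\Iso(X)$. If $X$ is uniformly smooth, then it is reflexive and $J$ is a uniformly continuous map from $S_X$ onto $S_{X^*}$. Our reference for smoothness is \cite{DGZ}.

The norm is \emph{twice Fr\'echet differentiable at $x\neq0$} if $J$ is defined near $x$ and has a Fr\'echet derivative $H_x\colon X\longrightarrow X^*$ at $x$. We say that the norm is \emph{uniformly twice differentiable} if this happens at every $x\neq0$, the map $J$ is Lipschitz, and
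\begin{equation}\label{eq:utd}
\|J(x+h)-Jx-H_xh\|\leq \varphi(\|h\|)\,\|h\|\qquad (\|x\|\geq1,\ h\in X)
\end{equation}
for a bounded non-decreasing function $\varphi$ with $\lim_{s\to0}\varphi(s)=0$. By homogeneity, it suffices to check \eqref{eq:utd} for $x\in S_X$. In this situation $\langle H_{Tx}Th,Tk\rangle=\langle H_xh,k\rangle$ for $T\in\Iso(X)$. Moreover, the formula $D(x,sh)=\int_0^s\langle J(x+rh)-J(x-rh),h\rangle\,dr$ gives
\begin{equation}\label{eq:second-difference}
\bigl|s^{-2}D(x,sh)-\langle H_xh,h\rangle\bigr|\leq\varphi(s)\qquad (x,h\in S_X,\ s>0).
\end{equation}
Consequently, the functions $x\longmapsto\langle H_xh,h\rangle$, with $h\in S_X$, are uniformly equicontinuous on $S_X$.

We use the same letter for a quadratic form $Q(\cdot)$ and its symmetric bilinear form $Q(\cdot,\cdot)$. A sequence of pairs $(x_n,y_n)$ in $X$ is \emph{asymptotically Euclidean} if $\|ax_n+by_n\|^2\longrightarrow a^2+b^2$ for all $a,b\in\R$. The convergence is then uniform for $a^2+b^2=1$.

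\section{Transitive \texorpdfstring{$\omega$}{omega}-categorical spaces}\label{sec:categorical}

This section contains the isomorphic half of the argument.

\begin{theorem}\label{thm:isomorphic}
Let $X$ be a separable, transitive and $2$-oligomorphic Banach space. Then $X$ is isomorphic to a Hilbert space and its norm is uniformly twice differentiable.
\end{theorem}

The proof rests on three lemmas. The first one supplies the operators which will transfer the geometry of the sphere. It uses Effros' theorem \cite{Effros}: if a Polish group acts continuously and transitively on a Polish space, then $Vx$ is a neighborhood of $x$ for every point $x$ and every neighborhood $V$ of the identity. As noted in \cite[\S1]{CFR}, this applies to a separable transitive space $X$ when $\Iso(X)$ carries the strong operator topology.

\begin{lemma}\label{lemma:effros}
Let $X$ be as in Theorem \ref{thm:isomorphic}. For every $\eps>0$ there is $\delta(\eps)\in(0,1]$ such that, whenever $x,y\in S_X$ satisfy $\|x-y\|<\delta(\eps)$ and $h\in X$, some $T\in\Iso(X)$ satisfies
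$$
Tx=y\qquad\text{and}\qquad\|Th-h\|\leq\eps\|h\|.
$$
\end{lemma}

\begin{proof}
Fix $\eps>0$. Say that $(x,h)\in S_X\times S_X$ is \emph{$\delta$-good} if such a $T$ exists for every $y\in S_X$ with $\|x-y\|<\delta$. Conjugation shows that this property is invariant under $\Iso(X)$.

We first check that each pair $(x,h)$ has a neighborhood consisting of $\delta$-good pairs for a single $\delta>0$. Let $V=\{T\in\Iso(X)\colon\|Th-h\|<\eps/4\}$, and use Effros' theorem to get $\delta>0$ such that $Vx$ contains all unit vectors at distance less than $2\delta$ from $x$. Let $x',h',y\in S_X$ satisfy $\|x'-x\|<\delta$, $\|h'-h\|<\eps/4$ and $\|y-x'\|<\delta$. Pick $T_1,T_2\in V$ with $T_1x=x'$ and $T_2x=y$. Then $T=T_2T_1^{-1}$ sends $x'$ to $y$ and $\|Th-h\|<\eps/2$, so $\|Th'-h'\|<\eps$.

If the lemma fails, then for every $n$ there is a pair $p_n$ which is not $\frac1n$-good. By total boundedness we may pass to a subsequence with $d(p_n,p_{n+1})<2^{-n}$. Replacing the pairs, one after another, by their images under suitable isometries, we obtain a norm Cauchy sequence in $S_X\times S_X$. Its limit contradicts the previous paragraph.
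\end{proof}

Along any segment, a convex function has small second differences at some point. The next lemma moves this estimate to all points.

\begin{lemma}\label{lemma:two-smooth}
Let $X$ be as in Theorem \ref{thm:isomorphic}. Then there is $C>0$ such that
\begin{equation}\label{eq:two-smooth}
D(x,h)\leq C\|h\|^2\qquad(x,h\in X).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=\delta(1/2)$ and put $\sigma(t)=\sup\{D(x,h)\colon x\in S_X,\ \|h\|\leq t\}$, so that $\sigma(t)\leq 2t+t^2$. Fix $0<t\leq\delta/16$, $x\in S_X$ and $h$ with $\|h\|\leq t$. Let $N$ be the integer part of $\delta/(16t)$, so $N\geq\delta/(32t)$. The points $z_j=x+4jh$, for $0\leq j\leq N+1$, lie in the ball of radius $2$, where $q$ is $2$-Lipschitz. Therefore
$$
\sum_{j=1}^N D(z_j,4h)=\bigl(q(z_{N+1})-q(z_N)\bigr)-\bigl(q(z_1)-q(z_0)\bigr)\leq16t,
$$
and some $j\in\{1,\ldots,N\}$ satisfies $D(z_j,4h)\leq512\,t^2/\delta$. Write $r=\|z_j\|$ and $y=z_j/r$. Since $\|z_j-x\|\leq\delta/4$, we have $3/4\leq r\leq5/4$ and $\|y-x\|<\delta$. Also,
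$$
D(y,2h)\leq D(y,4h/r)=r^{-2}D(z_j,4h)\leq1024\,t^2/\delta.
$$
Lemma \ref{lemma:effros} gives $T\in\Iso(X)$ with $Tx=y$ and $\|2(Th-h)\|\leq t$. By convexity,
$$
D(x,h)=D(y,Th)\leq\tfrac12D(y,2h)+\tfrac12D\bigl(y,2(Th-h)\bigr)\leq512\,t^2/\delta+\tfrac12\sigma(t).
$$
Taking the supremum, we get $\sigma(t)\leq1024\,t^2/\delta$. For $t>\delta/16$ the same bound follows from $\sigma(t)\leq2t+t^2$. By homogeneity, \eqref{eq:two-smooth} holds with $C=1024/\delta$.
\end{proof}

A second application of the same isometries gives one more degree of regularity.

\begin{lemma}\label{lemma:twice}
Let $X$ be as in Theorem \ref{thm:isomorphic}. Then its norm is uniformly twice differentiable.
\end{lemma}

\begin{proof}
By \eqref{eq:two-smooth}, the space is uniformly smooth and $0\leq q(x+h)-q(x)-\langle Jx,h\rangle\leq C\|h\|^2$. If $\|k\|=\|h\|$, then
\begin{align*}
\langle J(x+h)-Jx,k\rangle&\leq q(x+h+k)-q(x+h)-\langle Jx,k\rangle\\
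&\leq q(x+h+k)-q(x)-\langle Jx,h+k\rangle\leq4C\|h\|^2,
\end{align*}
so $J$ is $4C$-Lipschitz. Consider the non-decreasing function
$$
\alpha(s)=\sup\left\{\frac{|D(y,h)-D(x,h)|}{\|h\|^2}\colon x\in S_X,\ \|y-x\|\leq s,\ h\neq0\right\}\leq C.
$$
We claim that $\alpha(s)\longrightarrow0$ as $s\to0$. Let $0<\eps<1/2$, $x\in S_X$, $\|y-x\|<\min\{\eps,\delta(\eps)/2\}$ and $r=\|y\|$. Given $h$, choose $T\in\Iso(X)$ with $Tx=y/r$ and $\|Th-h\|\leq\eps\|h\|$. Then
$$
r^2D(x,h)=D(y,rTh)\qquad\text{and}\qquad\|rTh-h\|\leq2\eps\|h\|.
$$
The convex function $D(y,\cdot)$ takes values in $[0,16C\|h\|^2]$ on the ball of radius $4\|h\|$, so it is $8C\|h\|$-Lipschitz on the ball of radius $2\|h\|$. The claim follows, because
$$
|D(y,h)-D(x,h)|\leq16C\eps\|h\|^2+|r^2-1|\,C\|h\|^2\leq19C\eps\|h\|^2.
$$
By homogeneity,
\begin{equation}\label{eq:equicontinuous}
\bigl|s^{-2}D(y,sh)-s^{-2}D(x,sh)\bigr|\leq\alpha\left(\frac{\|y-x\|}{\|x\|}\right)\|h\|^2\qquad(x\neq0,\ s>0).
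\end{equation}

Let $F\subset X$ be finite-dimensional. The gradient of $q|_F$ is Lipschitz, hence differentiable almost everywhere by Rademacher's theorem. At a point $x$ of differentiability, the limit $Q_x(h)=\lim_{s\to0}s^{-2}D(x,sh)$ exists for all $h\in F$ and is the quadratic form of the Hessian. Such points are dense in $F$, so \eqref{eq:equicontinuous} shows that the limit exists, and is a quadratic form in $h\in F$, for every non-zero $x\in F$. As $F$ is arbitrary, each $x\neq0$ determines a quadratic form $Q_x$ on $X$ with $0\leq Q_x\leq C\|\cdot\|^2$. Define $H_x$ by $\langle H_xh,k\rangle=Q_x(h,k)$. Then $\|H_x\|\leq C$ and, by \eqref{eq:equicontinuous} and polarization, $\|H_y-H_x\|\leq2\alpha(\|y-x\|/\|x\|)$.

On $F\setminus\{0\}$, the derivative of the Lipschitz gradient of $q|_F$ thus agrees almost everywhere with a continuous function, so this gradient is of class $C^1$. Taking $F=\spn\{x,h,k\}$ with $x\in S_X$ and $\|h\|<1$, we obtain
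$$
\langle J(x+h)-Jx-H_xh,k\rangle=\int_0^1\bigl\langle(H_{x+sh}-H_x)h,k\bigr\rangle\,ds.
$$
Hence \eqref{eq:utd} holds with $\varphi(s)=2\alpha(s)$ for $s<1$ and $\varphi(s)=5C$ for $s\geq1$.
\end{proof}

It remains to pass to the dual.

\begin{proof}[Proof of Theorem \ref{thm:isomorphic}]
The second assertion is Lemma \ref{lemma:twice}. Inequality \eqref{eq:two-smooth} says that the average of $\|x\pm h\|^2$ is at most $\|x\|^2+C\|h\|^2$, and iterating it we see that $X$ has type $2$. Since $X$ is uniformly smooth, $X^*$ is separable and $J\colon S_X\longrightarrow S_{X^*}$ is uniformly continuous and onto. Moreover, $JT=(T^{-1})^*J$ for $T\in\Iso(X)$. It follows that $X^*$ is transitive and $2$-oligomorphic. Then $X^*$ has type $2$ as well, and so $X$ has cotype $2$. By Kwapie\'n's theorem \cite{Kw}, a space of type $2$ and cotype $2$ is isomorphic to a Hilbert space.
\end{proof}

\begin{corollary}
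Every transitive $\omega$-categorical Banach space is isomorphic to a Hilbert space.
\end{corollary}

\section{Almost transitive renormings of Hilbert spaces}\label{sec:renormings}

Here we describe a configuration which must occur in any counterexample to the isometric part of Mazur's problem. For a space $Y$ isomorphic to a Hilbert space, let $K(Y)$ be the infimum of the numbers $K$ for which there is a quadratic form $L$ on $Y$ with
\begin{equation}\label{eq:optimal}
L\leq\|\cdot\|^2\leq KL.
\end{equation}
This is the square of the Banach--Mazur distance to a Hilbert space. The quadratic forms between $0$ and $\|\cdot\|^2$ are a compact set for pointwise convergence, so the infimum is attained. In particular, $K(Y)>1$ unless $Y$ is a Hilbert space.

\begin{theorem}\label{thm:planes}
Let $X$ be an almost transitive space which is isomorphic to a Hilbert space, and suppose that $K=K(X)>1$. Then $X$ is smooth, and there are $x_n,y_n\in S_X$ and finitely supported probability measures $\nu_n$ on $S_X$ such that:
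\begin{enumerate}
\item[(a)] the sequence $(x_n,y_n)$ is asymptotically Euclidean;
\item[(b)] $\|J(x_n+y_n)-Jx_n-Jy_n\|\longrightarrow0$;
\item[(c)] $\sup_{f\in S_{X^*}}\int f^2\,d\nu_n\longrightarrow0$;
\item[(d)] if the norm is uniformly twice differentiable, then
$$
\int\langle H_{x_n}w,w\rangle\,d\nu_n(w)\longrightarrow1\qquad\text{and}\qquad\int\langle H_{y_n}w,w\rangle\,d\nu_n(w)\longrightarrow K.
$$
\end{enumerate}
\end{theorem}

For the rest of the section $X$ and $K$ are as in the theorem, and $\mathcal{Q}$ is the set of quadratic forms $L$ on $X$ satisfying \eqref{eq:optimal}. It is non-empty, pointwise compact, and stable under composition with isometries.

We need two lemmas. The first one says that the identity from $X$ to an optimal Euclidean renorming can be made to attain its norm at any prescribed point, and likewise for its inverse. The transfer of the geometry of a renorming to an almost transitive norm goes back to Finet \cite{Finet}; see also \cite{FRo}. What matters for us is that nothing is lost in the constant $K$.

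\begin{lemma}\label{lemma:touching}
For every $z\in S_X$ there are $L_z\in\mathcal{Q}$ and $U_z\in K\mathcal{Q}$ with $L_z(z)=U_z(z)=1$. The space $X$ is smooth, $Jz=L_z(z,\cdot)=U_z(z,\cdot)$, and
\begin{equation}\label{eq:gradient}
\|Jw-L(w,\cdot)\|^2\leq K\bigl(\|w\|^2-L(w)\bigr)\qquad(w\in X,\ L\in\mathcal{Q}).
\end{equation}
\end{lemma}

\begin{proof}
Let $L\in\mathcal{Q}$. The minimality of $K$ forces $\sup_{S_X}L=1$ and $\inf_{S_X}L=1/K$. By almost transitivity there are $T_n\in\Iso(X)$ with $L(T_nz)\longrightarrow1$, and we let $L_z$ be a cluster point of $(L\circ T_n)$. In the same way we find an element of $\mathcal{Q}$ with value $1/K$ at $z$, and we multiply it by $K$ to get $U_z$. Note that $\|\cdot\|^2\leq U_z\leq K\|\cdot\|^2$.

If $f\in S_{X^*}$ and $f(z)=1$, then the form $U_z-f^2$ is non-negative and vanishes at $z$. The Cauchy--Schwarz inequality gives $f=U_z(z,\cdot)$. So $X$ is smooth and $Jz=U_z(z,\cdot)$. For any $L\in\mathcal{Q}$, the same inequality applied to $U_z-L\geq0$ yields
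$$
|\langle Jz,h\rangle-L(z,h)|^2\leq\bigl(1-L(z)\bigr)K\|h\|^2\qquad(h\in X).
$$
This is \eqref{eq:gradient}, by homogeneity. The choice $L=L_z$ shows that $Jz=L_z(z,\cdot)$.
\end{proof}

The second lemma is a form of the known description of optimal ellipsoids by their contact points, which originates with Ader \cite{Ader}. We include the short argument.

\begin{lemma}\label{lemma:measures}
For every $\eps>0$ there are a number $\lambda\in[K/(1+\eps),K]$ and finitely supported probability measures $\mu,\nu$ on $S_X$ such that
\begin{equation}\label{eq:covariance}
\int Q\,d\nu=\lambda\int Q\,d\mu
\end{equation}
for every quadratic form $Q$ on $X$.
\end{lemma}

\begin{proof}
We have $K=\sup_FK(F)$, where $F$ runs over the finite-dimensional subspaces of $X$. Indeed, $K(F)\leq K$, and a pointwise cluster point of the net of optimal forms on these subspaces satisfies \eqref{eq:optimal} on $X$ with the constant $\sup_FK(F)$. Choose $F$ with $\lambda=K(F)\geq K/(1+\eps)$ and an optimal form $L$ on $F$. The compact sets
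$$
A=\{x\in S_F\colon L(x)=1/\lambda\}\qquad\text{and}\qquad B=\{y\in S_F\colon L(y)=1\}
$$
are non-empty. On the finite-dimensional space of quadratic forms on $F$, consider the functionals $Q\longmapsto\lambda Q(x)$ with $x\in A$, and $Q\longmapsto Q(y)$ with $y\in B$. It suffices to show that the convex hulls of these two compact families meet. Otherwise there are $Q$ and $c\in\R$ with $\lambda Q(x)>c>Q(y)$ for all $x\in A$ and $y\in B$. Then $Q_0=Q-cL$ is positive on $A$ and negative on $B$. By compactness, $1/\lambda<L+sQ_0<1$ on $S_F$ for small $s>0$, which contradicts $K(F)=\lambda$.
\end{proof}

The planes of the theorem are spanned by one vector drawn from $\mu$ and one drawn from $\nu$.

\begin{proof}[Proof of Theorem \ref{thm:planes}]
Fix $\eps\in(0,1)$ and take $\lambda,\mu,\nu$ from Lemma \ref{lemma:measures}. Each $L\in\mathcal{Q}$ takes values in $[1/K,1]$ on $S_X$. Hence \eqref{eq:covariance} gives $\int L\,d\nu\geq\lambda/K$ and $\int KL\,d\mu\leq K/\lambda$, and so
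\begin{equation}\label{eq:pinned}
\int(1-L)\,d\nu\leq\eps\qquad\text{and}\qquad\int(KL-1)\,d\mu\leq\eps\qquad\text{for \emph{every} }L\in\mathcal{Q}.
\end{equation}

Let $f\in S_{X^*}$. By reflexivity, $f=Jz$ for some $z\in S_X$. Put $L=L_z$ and $L'=U_z/K$. Then $(1-1/K)f(y)=L(y,z)-L'(y,z)$ for $y\in S_X$. Comparing both terms with $\langle Jy,z\rangle$ by means of \eqref{eq:gradient}, we get
$$
(1-1/K)^2f(y)^2\leq2K\bigl(1-L(y)\bigr)+2K\bigl(1-L'(y)\bigr).
$$
By \eqref{eq:pinned},
\begin{equation}\label{eq:spread}
\int f^2\,d\nu\leq\frac{4K\eps}{(1-1/K)^2}\qquad(f\in S_{X^*}).
\end{equation}

Next, for $x,y\in S_X$ define
$$
e(x,y)=\bigl(U_y(x)-1\bigr)+\bigl(1-L_x(y)\bigr).
$$
Both summands are non-negative, and $\iint e(x,y)\,d\mu(x)\,d\nu(y)\leq2\eps$ by \eqref{eq:pinned}. The two summands are the values at $x$ and at $y$ of the non-negative form $U_y-L_x$. Therefore, for $z=ax+by$, the Cauchy--Schwarz inequality gives
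\begin{equation}\label{eq:sandwich}
L_x(z)\leq\|z\|^2\leq U_y(z)\leq L_x(z)+e(x,y)(a^2+b^2).
\end{equation}
Here
\begin{equation}\label{eq:expansion}
L_x(z)=a^2+2ab\langle Jx,y\rangle+b^2L_x(y),\qquad U_y(z)=a^2U_y(x)+2ab\langle Jy,x\rangle+b^2.
\end{equation}
In particular, for $0<s\leq1$ both $D(x,sy)$ and $D(y,sx)$ differ from $s^2$ by at most $2e(x,y)$.

If the norm is uniformly twice differentiable, put
$$
g_1(x)=\int|\langle H_xw,w\rangle-1|\,d\nu(w),\qquad g_2(y)=\int|\langle H_yw,w\rangle-1|\,d\mu(w),
$$
and otherwise put $g_1=g_2=0$. The last observation and \eqref{eq:second-difference}, with $s=\eps^{1/4}$, show that $\int g_1\,d\mu$ and $\int g_2\,d\nu$ are at most $\varphi(\eps^{1/4})+4\sqrt{\eps}$. Together with \eqref{eq:spread}, this shows that the integral with respect to $\mu\otimes\nu$ of the non-negative function
$$
e(x,y)+\langle Jx,y\rangle^2+g_1(x)+g_2(y)
$$
tends to $0$ with $\eps$. For $\eps=1/(n+1)$, let $\lambda_n,\mu_n,\nu_n$ be the objects above, and let $(x_n,y_n)$ be a pair at which this function does not exceed its integral.

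Now (a) follows from \eqref{eq:sandwich} and \eqref{eq:expansion}. By \eqref{eq:gradient} and \eqref{eq:sandwich}, at each of the points $x_n$, $y_n$ and $x_n+y_n$ the map $J$ differs from the linear map $w\longmapsto L_{x_n}(w,\cdot)$ by at most $\sqrt{2Ke(x_n,y_n)}$. This gives (b). Item (c) is \eqref{eq:spread}. The first limit in (d) holds because $g_1(x_n)\longrightarrow0$. For the second one, \eqref{eq:covariance} gives
$$
\int\langle H_{y_n}w,w\rangle\,d\nu_n(w)=\lambda_n\int\langle H_{y_n}w,w\rangle\,d\mu_n(w),
$$
where $\lambda_n\longrightarrow K$ and the last integral tends to $1$ because $g_2(y_n)\longrightarrow0$.
\end{proof}

\section{Fra\"iss\'e spaces}\label{sec:fraisse}

We come to the main result of the paper.

\begin{theorem}\label{thm:main}
Every separable transitive $2$-Fra\"iss\'e space is isometric to a Hilbert space.
\end{theorem}

It will follow from Theorem \ref{thm:isomorphic} and the next statement, which requires neither separability nor transitivity.

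\begin{theorem}\label{thm:isometric}
Let $X$ be a $2$-Fra\"iss\'e space which is isomorphic to a Hilbert space. If the norm of $X$ is twice Fr\'echet differentiable at some non-zero point, then $X$ is isometric to a Hilbert space.
\end{theorem}

Three routine lemmas precede the proofs. The first one contains everything that we use about the Fra\"iss\'e property. Its item (a) is known (see \cite{FLMT,FRi}).

\begin{lemma}\label{lemma:fraisse}
Let $X$ be a $2$-Fra\"iss\'e space.
\begin{enumerate}
\item[(a)] $X$ is almost transitive and $2$-oligomorphic.
\item[(b)] If $(x_n,y_n)$ and $(u_n,v_n)$ are asymptotically Euclidean, then there are $T_n\in\Iso(X)$ with $\|T_nx_n-u_n\|+\|T_ny_n-v_n\|\longrightarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). Almost transitivity is the case $\dim E=1$ of the definition. For the rest we may assume that $\dim X\geq2$. Given a sequence of pairs of unit vectors $(x_n,y_n)$, choose planes $E_n$ containing them and isomorphisms $\gamma_n\colon\ell_2^2\longrightarrow E_n$ with $\|\gamma_n\|,\|\gamma_n^{-1}\|\leq2$. Along a subsequence, the vectors $\gamma_n^{-1}x_n$ and $\gamma_n^{-1}y_n$ converge, and the norms $\|\gamma_n(\cdot)\|$ converge uniformly on the unit circle. Then, for any $\delta>0$, the map $\gamma_m\gamma_n^{-1}$ is a $\delta$-isometry when $m$ and $n$ are large. So the subsequence is Cauchy for $d$.

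(b). For large $n$, the assignment $x_n\longmapsto u_n$, $y_n\longmapsto v_n$ defines a $\delta_n$-isometry on $\spn\{x_n,y_n\}$, with $\delta_n\longrightarrow0$.
\end{proof}

\begin{lemma}\label{lemma:one-point}
If $X$ is almost transitive and its norm is twice Fr\'echet differentiable at some non-zero point, then the norm is uniformly twice differentiable.
\end{lemma}

\begin{proof}
We may assume that the point is $x_0\in S_X$. The norm is G\^ateaux differentiable on a ball around $x_0$ whose images under $\Iso(X)$ cover $S_X$, so $X$ is smooth. Inequality \eqref{eq:utd} holds at $x_0$ for some non-decreasing $\varphi$ tending to $0$ at $0$, and $\varphi$ can be taken bounded because $\|Jz\|=\|z\|$. It then holds on the whole orbit of $x_0$, with the same $\varphi$ and the same norm of the derivative. Given $x\in S_X$, take points $x_n\longrightarrow x$ in this orbit and define $\langle H_xh,k\rangle$ as the limit of $\langle H_{x_n}h,k\rangle$ along a free ultrafilter. Since $J$ is norm-to-weak$^*$ continuous, \eqref{eq:utd} holds at $x$. Finally, \eqref{eq:utd} and homogeneity show that $J$ is Lipschitz with constant $\|H_{x_0}\|+\sup\varphi$.
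\end{proof}

\begin{lemma}\label{lemma:gaussian}
Let $X$ be isomorphic to a Hilbert space and $K=K(X)$. Let $\Gamma=\sum_ig_iz_i$ be a finite sum, where the $g_i$ are independent standard Gaussian variables and $\sum_i\|z_i\|^2\leq1$. Then
$$
\E\|\Gamma\|^2\leq K,\qquad\E\|\Gamma\|^4\leq3K^2,\qquad\Var\|z+\Gamma\|\leq\sup_{f\in S_{X^*}}\E f(\Gamma)^2\quad(z\in X).
$$
\end{lemma}

\begin{proof}
Take $L$ as in \eqref{eq:optimal}. After diagonalization, $L(\Gamma)$ is distributed as $\sum_jc_jg_j^2$ with $c_j\geq0$ and $\sum_jc_j=\sum_iL(z_i)\leq1$. This gives the first two estimates. The Gaussian Poincar\'e inequality \cite[Theorem 3.20]{BLM} implies that a $c$-Lipschitz function of a standard Gaussian vector has variance at most $c^2$. We apply it to $a\longmapsto\|z+\sum_ia_iz_i\|$, which is Lipschitz with constant $\sup_{f\in S_{X^*}}(\sum_if(z_i)^2)^{1/2}$.
\end{proof}

The next proof produces new almost Euclidean planes by concentration of measure, as in the Gaussian proof of Dvoretzky's theorem (see \cite{Pisier}). They are small perturbations of the planes of Theorem \ref{thm:planes}, and the additivity of $J$ on them restricts the second derivative of the norm.

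\begin{proof}[Proof of Theorem \ref{thm:isometric}]
By Lemmas \ref{lemma:fraisse} and \ref{lemma:one-point}, the space $X$ is almost transitive and its norm is uniformly twice differentiable. Suppose that $K=K(X)>1$, and let $x_n,y_n,\nu_n$ be given by Theorem \ref{thm:planes}. Since $J$ is Lipschitz and $JT=(T^{-1})^*J$ for $T\in\Iso(X)$, item (b) of that theorem and Lemma \ref{lemma:fraisse}(b) show that
\begin{equation}\label{eq:additive}
\|J(u_n+v_n)-Ju_n-Jv_n\|\longrightarrow0
\end{equation}
for \emph{every} asymptotically Euclidean sequence $(u_n,v_n)$.

Write $e_n(\theta)=\cos\theta\,x_n+\sin\theta\,y_n$, a $2$-Lipschitz function of $\theta$. The pairs $(e_n(1),e_n(1+\pi/2))$ are asymptotically Euclidean, so Lemma \ref{lemma:fraisse}(b) provides $R_n\in\Iso(X)$ with
$$
\eta_n:=\sup_\theta\|R_ne_n(\theta)-e_n(\theta+1)\|\longrightarrow0.
$$
Choose integers $N_n\longrightarrow\infty$ with $N_n\eta_n\longrightarrow0$. If $\nu_n$ gives mass $p_i$ to the point $w_i$, let $\xi_{n,1},\xi_{n,2},\ldots$ be independent copies of the Gaussian vector $\sum_i\sqrt{p_i}\,g_iw_i$. Thus $\E\,b(\xi_{n,k},\xi_{n,k})=\int b(w,w)\,d\nu_n(w)$ for every bilinear form $b$. Put
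$$
\Gamma_n=\frac1{\sqrt{N_n}}\sum_{k=1}^{N_n}R_n^k\,\xi_{n,k},
$$
and let $\Gamma_n'$ be an independent copy of $\Gamma_n$, all these vectors being defined on one probability space. Lemma \ref{lemma:gaussian} applies to them and, by Theorem \ref{thm:planes}(c),
\begin{equation}\label{eq:weak-variance}
\sup_{f\in S_{X^*}}\E f(\Gamma_n)^2\leq\sup_{f\in S_{X^*}}\int f^2\,d\nu_n\longrightarrow0.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\E\bigl\|(H_{y_n}-H_{x_n})\Gamma_n\bigr\|^2\longrightarrow0.
\end{equation}

Let us first see that the claim leads to a contradiction. By equicontinuity there is $r\in(0,1)$ such that $|\langle(H_a-H_b)w,w\rangle|\leq(K-1)/8$ whenever $a,b,w\in S_X$ and $\|a-b\|\leq3r$. Set
$$
I_n=\bigl\{k\in\{1,\ldots,N_n\}\colon\dist(k,2\pi\mathbb{Z})\leq r\bigr\},\qquad\Delta_n=\frac1{\sqrt{N_n}}\sum_{k\in I_n}R_n^k\,\xi_{n,k}.
$$
The integers are equidistributed modulo $2\pi$, so $|I_n|/N_n\longrightarrow r/\pi$. For large $n$ and $k\in I_n$ we have $\|R_n^ke_n(\theta)-e_n(\theta)\|\leq N_n\eta_n+2r\leq3r$. Hence $R_n^{-k}x_n$ and $R_n^{-k}y_n$ are within $3r$ of $x_n$ and $y_n$, respectively. By independence,
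\begin{align*}
\E\bigl\langle(H_{y_n}-H_{x_n})\Gamma_n,\Delta_n\bigr\rangle
&=\frac1{N_n}\sum_{k\in I_n}\int\bigl\langle(H_{R_n^{-k}y_n}-H_{R_n^{-k}x_n})w,w\bigr\rangle\,d\nu_n(w)\\
&\geq\frac{|I_n|}{N_n}\left(\int\bigl\langle(H_{y_n}-H_{x_n})w,w\bigr\rangle\,d\nu_n(w)-\frac{K-1}4\right).
\end{align*}
By Theorem \ref{thm:planes}(d), the last expression tends to $3r(K-1)/(4\pi)>0$. But $\E\|\Delta_n\|^2\leq K$, so \eqref{eq:claim} forces the left-hand side to tend to $0$.

To prove the claim, put $z_n=x_n+y_n$, which has norm at least $1$ for large $n$, and
$$
W_n=(H_{z_n}-H_{x_n})\Gamma_n+(H_{z_n}-H_{y_n})\Gamma_n'.
$$
Changing the sign of $\Gamma_n'$ does not alter the distribution of $W_n$, so the $L_2$-norm of each summand is at most that of $W_n$. As $\Gamma_n'$ is a copy of $\Gamma_n$, it is enough to show that $\E\|W_n\|^2\longrightarrow0$.

Fix $t\in(0,1)$ and pass to a subsequence along which $\E\|W_n\|^2$ tends to its upper limit. Define
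$$
M_n(\theta)=\E\|e_n(\theta)+t\Gamma_n\|=\E\|R_ne_n(\theta)+tR_n\Gamma_n\|.
$$
The vector $R_n\Gamma_n$ is distributed as $N_n^{-1/2}\sum_{k=2}^{N_n+1}R_n^k\xi_{n,k}$, which differs from $\Gamma_n$ in only two terms. Therefore
$$
|M_n(\theta+1)-M_n(\theta)|\leq\eta_n+2\sqrt{K/N_n}.
$$
The functions $M_n$ are uniformly bounded, $2$-Lipschitz and $2\pi$-periodic. A subsequence of them converges uniformly to a continuous function with periods $1$ and $2\pi$, that is, to a constant $M$. Jensen's inequality gives $M_n(0)\geq1$, so $M\geq1$.

Consider the random pairs
$$
u_n=x_n+t\Gamma_n,\qquad v_n=y_n+t\Gamma_n'.
$$
For every $\theta$, the vector $\cos\theta\,u_n+\sin\theta\,v_n$ is distributed as $e_n(\theta)+t\Gamma_n$. By Lemma \ref{lemma:gaussian} and \eqref{eq:weak-variance}, its norm tends to $M$ in $L_2$. After a diagonal extraction, the convergence holds almost surely for all $\theta\in\pi\mathbb{Q}$. On this event $(u_n)$ and $(v_n)$ are bounded, so the convergence holds for all $\theta$, and $(u_n/M,v_n/M)$ is asymptotically Euclidean. By \eqref{eq:additive},
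$$
Z_n:=J(u_n+v_n)-Ju_n-Jv_n\longrightarrow0\qquad\text{almost surely}.
$$
Since $\|Z_n\|\leq2(\|u_n\|+\|v_n\|)$ is bounded in $L_4$, we get $\E\|Z_n\|^2\longrightarrow0$.

Finally, write $S_n=\|\Gamma_n\|+\|\Gamma_n'\|$ and apply \eqref{eq:utd} at the three points $z_n$, $x_n$ and $y_n$. This gives
$$
t\|W_n\|\leq\|Z_n\|+\|Jz_n-Jx_n-Jy_n\|+2t\,\varphi(tS_n)S_n.
$$
The first two terms on the right tend to $0$ in $L_2$. For the third one, we distinguish whether $S_n\leq t^{-1/2}$ or not, and use Lemma \ref{lemma:gaussian}:
$$
\E\bigl[\varphi(tS_n)^2S_n^2\bigr]\leq\varphi(\sqrt t)^2\,\E S_n^2+(\sup\varphi)^2\,t\,\E S_n^4\leq4K\varphi(\sqrt t)^2+48K^2(\sup\varphi)^2\,t=:\beta(t).
$$
Hence $\limsup_n\E\|W_n\|^2\leq4\beta(t)$ for the original sequence. The vectors $W_n$ do not depend on $t$, and $\beta(t)\longrightarrow0$ as $t\to0$. This establishes \eqref{eq:claim}, and so $K=1$.
\end{proof}

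\begin{proof}[Proof of Theorem \ref{thm:main}]
The space is $2$-oligomorphic by Lemma \ref{lemma:fraisse}(a). By Theorem \ref{thm:isomorphic}, it is isomorphic to a Hilbert space and its norm is twice Fr\'echet differentiable. Theorem \ref{thm:isometric} now applies.
\end{proof}

Ultrahomogeneous spaces are transitive, so both Mazur's problem and its multidimensional version have a positive answer within the Fra\"iss\'e class.

\begin{corollary}
For a separable infinite-dimensional Fra\"iss\'e space $X$, the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is transitive;
\item[(b)] $X$ is ultrahomogeneous;
\item[(c)] $X$ is isometric to $\ell_2$.
\end{enumerate}
\end{corollary}

Separability was used only through Effros' theorem. It cannot be omitted, because for $p\neq4,6,8,\ldots$ the ultrapowers of $L_p[0,1]$ along free ultrafilters on $\N$ are Fra\"iss\'e and ultrahomogeneous \cite{FLMT}. The following characterization holds in any density.

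\begin{corollary}
Let $X$ be a $2$-Fra\"iss\'e space. If the norms of $X$ and of $X^*$ are each twice Fr\'echet differentiable at some non-zero point, then $X$ is isometric to a Hilbert space.
\end{corollary}

\begin{proof}
By Lemma \ref{lemma:one-point} the map $J$ is Lipschitz, so \eqref{eq:two-smooth} holds for some $C$. Thus $X$ is uniformly smooth and has type $2$. As $J$ sends a dense orbit in $S_X$ to a dense subset of an orbit in $S_{X^*}$, the dual is almost transitive, and the same argument shows that it has type $2$. Kwapie\'n's theorem and Theorem \ref{thm:isometric} finish the proof.
\end{proof}

\section{Some open problems}

We close with the questions that mark the limits of our arguments.

By Theorem \ref{thm:main}, the multidimensional Mazur problem is now equivalent to a question about the stability of isometries between planes.

\begin{problem}
Is every separable ultrahomogeneous Banach space $2$-Fra\"iss\'e?
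\end{problem}

Items (a), (b) and (c) of Theorem \ref{thm:planes} need no differentiability assumption, but item (d) and the last step in the proof of Theorem \ref{thm:isometric} do.

\begin{problem}
Does Theorem \ref{thm:isometric} hold without a point of second order differentiability?
\end{problem}

For $\omega$-categorical spaces we have reached only the isomorphic conclusion.

\begin{problem}
Is every transitive $\omega$-categorical space isometric to a Hilbert space?
\end{problem}

The real scalars matter in section \ref{sec:fraisse}, where the powers of one rotation have dense orbits in the unit circle of a Euclidean plane. No unitary operator has the analogous property on the unit sphere of $\mathbb{C}^2$.

\begin{problem}
Does Theorem \ref{thm:main} hold for complex spaces and complex-linear isometries?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ader} \textsc{O.~B.~Ader}, An affine invariant of convex regions, \emph{Duke Math. J.} \textbf{4} (1938), 291--299.

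\bibitem{Banach} \textsc{S.~Banach}, \emph{Th\'eorie des op\'erations lin\'eaires}, Monografie Matematyczne 1, Warszawa, 1932.

\bibitem{BR} \textsc{J.~Becerra Guerrero and A.~Rodr\'{\i}guez-Palacios}, Transitivity of the norm on Banach spaces, \emph{Extracta Math.} \textbf{17} (2002), 1--58.

\bibitem{BLM} \textsc{S.~Boucheron, G.~Lugosi and P.~Massart}, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{Cab} \textsc{F.~Cabello S\'anchez}, Wheeling around Mazur rotations problem, \emph{Trans. Amer. Math. Soc.} \textbf{376} (2023), 2213--2235.

\bibitem{CDKKLM} \textsc{F.~Cabello S\'anchez, S.~Dantas, V.~Kadets, S.~K.~Kim, H.~J.~Lee and M.~Mart\'{\i}n}, On Banach spaces whose group of isometries acts micro-transitively on the unit sphere, arXiv:1906.09279.

\bibitem{CFR} \textsc{F.~Cabello S\'anchez, V.~Ferenczi and B.~Randrianantoanina}, On Mazur rotations problem and its multidimensional versions, arXiv:2012.08344.

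\bibitem{CRD} \textsc{M.~C\'uth, N.~de Rancourt and M.~Doucha}, Guarded Fra\"iss\'e Banach spaces, arXiv:2408.12755.

\bibitem{DKKLM} \textsc{S.~Dantas, V.~Kadets, S.~K.~Kim, H.~J.~Lee and M.~Mart\'{\i}n}, On the pointwise Bishop--Phelps--Bollob\'as property for operators, arXiv:1709.00032.

\bibitem{DGZ} \textsc{R.~Deville, G.~Godefroy and V.~Zizler}, \emph{Smoothness and renormings in Banach spaces}, Longman, 1993.

\bibitem{Effros} \textsc{E.~G.~Effros}, Transformation groups and $C^*$-algebras, \emph{Ann. of Math.} \textbf{81} (1965), 38--55.

\bibitem{FL} \textsc{V.~Ferenczi and J.~Lopez-Abad}, Envelopes in Banach spaces, arXiv:2112.11795.

\bibitem{FLMT} \textsc{V.~Ferenczi, J.~Lopez-Abad, B.~Mbombo and S.~Todorcevic}, Amalgamation and Ramsey properties of $L_p$ spaces, \emph{Adv. Math.} \textbf{369} (2020), 107190; arXiv:1903.05504.

\bibitem{FRi} \textsc{V.~Ferenczi and M.~A.~Rinc\'on-Villamizar}, Almost Fra\"iss\'e Banach spaces, arXiv:2309.00185.

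\bibitem{FRo} \textsc{V.~Ferenczi and C.~Rosendal}, Non-unitarisable representations and maximal symmetry, \emph{J. Inst. Math. Jussieu} \textbf{16} (2017), 421--445.

\bibitem{Finet} \textsc{C.~Finet}, Uniform convexity properties of norms on a super-reflexive Banach space, \emph{Israel J. Math.} \textbf{53} (1986), 81--92.

\bibitem{Kw} \textsc{S.~Kwapie\'n}, Isomorphic characterizations of inner product spaces by orthogonal series with vector valued coefficients, \emph{Studia Math.} \textbf{44} (1972), 583--595.

\bibitem{Pisier} \textsc{G.~Pisier}, \emph{The volume of convex bodies and Banach space geometry}, Cambridge University Press, 1989.

\end{thebibliography}
\end{document}
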